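# Moy–Prasad representations of arbitrary reductive groups: integral models and rational stable vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fintzen proved that the Moy–Prasad representations of a "good" reductive group are fibres of representations over $\overline{\mathbb Z}[1/N]$. We remove $N$ and extend the theorem to all reductive groups, up to an explicit and optimal number of trivial summands. We determine exactly which groups satisfy her original statement. We then count the stable vectors over the finite residue field in every characteristic, and decide when the Reeder–Yu construction needs an unramified base change.

## 1. Introduction

Let $K$ be the maximal unramified extension of a nonarchimedean local field $k$. Let $v$ be its normalized valuation, $\mathcal O$ its ring of integers, and $\kappa=\overline{\mathbb F}_p$ its residue field. Let $G$ be a connected reductive $K$-group and $S$ a maximal split torus, with centralizer $T$ and reduced apartment $\mathcal A$. Put $Y=X_*(T)$.

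For $x\in\mathcal A$ and $r\in\mathbb R$, the reductive quotient $\mathsf G_x$ acts on $\mathsf V_{x,r}=\mathfrak g_{x,r}/\mathfrak g_{x,r+}$. We use the conventions of [F, §2]. In particular,
$$\mathfrak t_r=\{X\in\mathfrak t: v(d\chi(X))\ge r\text{ for all }\chi\in X^*(T)\}.$$
Let $\mathscr H_x$ be the split reductive $\mathbb Z$-group with the root datum of $\mathsf G_x$. Fix a surjection $\overline{\mathbb Z}\to\overline{\mathbb F}_\ell$ for each prime $\ell$, and write $\mathbf 1$ for the trivial representation.

### Known results

Reeder and Yu [RY] identified $(\mathsf G_x,\mathsf V_{x,r})$ with a Vinberg representation for tame $G$ and large $p$. Integral models for split groups appear in [FR] and [Ro]. The best general result I know is Fintzen's [F, Theorem 3.4.1]. For her class of *good* groups, which contains the tame, simply connected and adjoint groups, it gives the following.

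> **(F)** There is an integer $N$ prime to $p$ with this property. For each rational $x\in\mathcal A$ there are reductive groups $G_\ell$ over finite extensions of $\mathbb Q_\ell^{ur}$ and points $x_\ell$ of their buildings, for $\ell\nmid Np$. For each $r$, some representation of $\mathscr H_x$ on a finite free $\overline{\mathbb Z}[1/N]$-module has fibre $(\mathsf G_x,\mathsf V_{x,r})$ at $p$ and fibre $(\mathsf G_{x_\ell},\mathsf V_{x_\ell,r})$ at each such $\ell$.

She also shows that (F) fails for a certain wild torus [F, Remark 3.4.2].

The main application concerns stable vectors, meaning vectors with closed orbit and finite stabilizer. The papers [RY, FR, F] determine, for good semisimple groups, when the dual of the first filtration quotient has stable vectors over $\kappa$. Constructing supercuspidal representations of $G(k)$ requires a stable vector over the *finite* residue field, so [FR] and [F] pass to an unspecified unramified extension of $k$; see also [Ta, Remark 2.1]. Rational stable vectors were known to exist for large $p$ and in special cases, such as barycentres of alcoves, $G_2$, and most points for $F_4$. The general question is stated as open in [Ro, §1].

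### New results

Put $\mathsf t_r=\mathfrak t_r/\mathfrak t_{r+}$ and $z(r)=\dim\mathsf t_r$. The maps $G^{sc}\to G\to G^{ad}$ induce
$$\mathsf t_r^{sc}\xrightarrow{\ \bar A\ }\mathsf t_r\xrightarrow{\ \bar B\ }\mathsf t_r^{ad}.\tag{1}$$
In §2 we identify $\bar B\bar A$ with the reduction of an explicit injection $C:Z^{sc}\to Z^{ad}$ of free $\mathbb Z$-modules of the same rank $n(r)$. It is a folded Cartan matrix. Put
$$\Gamma_j=\{(u,w):Cu=p^jw\},\qquad \Omega_j=\{(u,y)\in\ker\bar A\oplus\mathsf t_r:(u,\bar By)\in\Gamma_j\otimes\kappa\}.$$
Define the *defect*
$$d(r)=\max_{j\ge1}\ \max\bigl(0,\ n(r)-\dim\Omega_j\bigr).\tag{2}$$

**Theorem A.** Let $G$ be any connected reductive $K$-group.

1. For all primes $\ell\ne p$ there are reductive groups $G_\ell$ over finite extensions of $\mathbb Q_\ell^{ur}$, and affine isomorphisms of apartments $x\mapsto x_\ell$, with the following property. For all $x$ and $r$, there is a representation of $\mathscr H_x$ on a finite free $\overline{\mathbb Z}$-module whose fibres are
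$$(\mathsf G_x,\ \mathsf V_{x,r}\oplus\mathbf 1^{d(r)})\ \text{ at }p,\qquad(\mathsf G_{x_\ell},\ \mathsf V_{x_\ell,r}\oplus\mathbf 1^{d'(r)})\ \text{ at every }\ell\neq p.$$
Here $d'(r)\geq 0$ is independent of $x$ and $\ell$, and $d(r)\le\dim_{\mathbb F_p}\pi_1(G^{der})[p]$.

2. The number $d(r)$ is optimal. There is a rational point $o\in\mathcal A$ such that, for $d<d(r)$, the representation $\mathsf V_{o,r}\oplus\mathbf 1^d$ lifts to no valuation ring of characteristic zero with residue field $\kappa$.

3. The following are equivalent:
   - (a) (F) holds for $G$.
   - (b) Part 1 holds, for suitable $G_\ell$, without trivial summands.
   - (c) $d(r)=0$ for all $r$, $z(0)=\dim S$, and $z(r)$ depends only on the order of $r$ in $\mathbb R/\mathbb Z$.

4. If $G$ is good, then (b) holds with Fintzen's pairs $(G_\ell,x_\ell)$, including those with $\ell\mid N$. Thus her theorem holds with $N=1$.

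5. If $G$ is simply connected or adjoint, then (b) holds with models defined over $\mathbb Z$ and compatible with the Lie brackets.

The class in part 3 is strictly larger than the class of good groups. Positive defect occurs for every $p$, even when $T$ is an induced torus. Examples are in §4.

**Theorem B.** Let $G\neq1$ be any semisimple group over $k$, let $\mathbb F_q$ be the residue field of $k$, let $x$ lie in the building over $k$, and let $r\in\mathbb R$. The dual $\check{\mathsf V}_{x,r}$ has stable vectors over $\kappa$ if and only if the complex fibre of the model for $G^{sc}$ has stable vectors.

Assume this holds. That fibre is then a product of Vinberg representations. Let $\mathfrak c$ be a Cartan subspace, $W$ the little Weyl group, and $\mathfrak c^{reg}$ the complement of the reflecting hyperplanes. Let $\phi\in N_{GL(\mathfrak c)}(W)$ be the twist induced by Frobenius (§6); one can take $\phi=1$ if $G$ is split.

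1. The number of stable vectors in $\check{\mathsf V}_{x,r}(\mathbb F_q)$ is
$$|\mathsf G_x(\mathbb F_q)|\;q^{z(r)-n(r)}\sum_i(-1)^i\operatorname{tr}\bigl(\phi\mid H^i(\mathfrak c^{reg},\mathbb Q)^W\bigr)\,q^{\dim\mathfrak c-i}.$$

2. This number is positive if $q\ge3$. For $q=2$ it vanishes exactly when $W$ has a $\phi$-stable irreducible factor of rank two with three orbits of reflecting lines, each stable under $\phi$.

3. Suppose that $G$ is absolutely simple, $x$ has order $m$, and $r=1/m$. Then a stable vector exists over $\mathbb F_q$, unless $q=2$, $G_K$ is split of type $D_n$ with $n$ even, and $m=n$. In that case, if $G$ is split over $k$, none exists.

For split simple groups, stable vectors in the dual of the first quotient force its depth to be $1/m$ [F, Corollary 5.2.3]. So part 3 answers the question in [Ro] completely. For good $G$ and $x$ as in Theorem B, outside these exceptions, [RY, Proposition 2.4] gives epipelagic supercuspidal representations of $G(k)$ itself.

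The lattices in §2 are in the spirit of the integral forms of twisted loop algebras and groups in [Mi, Lo]. The function $\chi$ in §5 is modelled on the treatment of the Steinberg character in [CLT]. Polynomial counts of stable points for quivers are due to Reineke [Re]. In the proofs below, Fintzen's main theorem is used only for Theorem A(4).

## 2. Simply connected and adjoint groups

There are $\mathsf G_x$-equivariant maps
$$\mathsf V^{sc}_{x,r}\to\mathsf V_{x,r}\to\mathsf V^{ad}_{x,r}.\tag{3}$$
They are the identity on nonzero weight spaces and equal (1) in weight zero.

The action on the middle term is well defined with no hypothesis on $T$. Indeed, for a root group element $u$, the operator $\operatorname{Ad}u-1$ can be computed in $\mathfrak g^{sc}$ on root spaces. It maps $\mathfrak t$ into root spaces, so on $\mathfrak t$ it can be computed in $\mathfrak g^{ad}$.

The group $G^{sc}$ is a product of groups $\operatorname{Res}_{L/K}G_1$ with $G_1$ absolutely simple. Let $e\in\{1,2,3\}$ be the largest size of a Galois orbit on the Dynkin diagram of $G_1$. The *type* of $G$ is the list of these diagrams with the numbers $e$ and $[L:K]$.

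Weil restriction only rescales the valuation. We therefore give the constructions for one factor with $L=K$. In general one multiplies depths and coordinates by $[L:K]$ and takes direct sums.

### The lattices

For $\bullet\in\{sc,ad\}$, let $\mathbf g^\bullet=Y^\bullet\oplus\bigoplus_\alpha\mathbb Ze_\alpha$ be the Chevalley Lie algebra. We use the simple coroots as a basis of $Y^{sc}$ and the fundamental coweights as a basis of $Y^{ad}$. Put $\mathbf e(s)=\exp(2\pi\sqrt{-1}\,s)$ and $\zeta=\mathbf e(1/e)$. We define vectors $X[s]$, each having an $S$-weight $\operatorname{wt}X$.

**Case I: the type is not ${}^2A_{2n}$.** Let $\sigma$ be a pinned automorphism of order $e$ induced by Galois. Let $\tau$ be a pinned involution if $e=3$, and let $\tau=1$ otherwise. Choose a Chevalley–Steinberg system [BT, 4.1.3] whose root vectors are permuted by $\sigma$ and $\tau$.

From each $\sigma$-orbit of basis vectors choose a $\tau$-fixed representative $X$. If the orbit has size $e_X$, put
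$$X[s]=\sum_{i=0}^{e_X-1}\mathbf e(is)\,\sigma^iX\qquad(s\in e_X^{-1}\mathbb Z).\tag{4}$$

**Case II: type ${}^2A_{2n}$.** Use matrix units $E_{ij}$ with $n\ge i,j\ge-n$, and put $\sigma E_{ij}=-E_{-j,-i}$ and $\tau=1$. The weight of $E_{ij}$ is $\epsilon_i-\epsilon_j$, where $\epsilon_{-i}=-\epsilon_i$.

In weight zero use (4). In nonzero weights take one vector per weight from the following list, where $s\in\frac12\mathbb Z$, $\eta=(-1)^{2s}$, $i,j\neq0$ and $i\ne\pm j$:
$$E_{ij}-\eta E_{-j,-i},\qquad E_{i0}-2\eta E_{0,-i},\qquad E_{i,-i}\ \ (\text{only if }\eta=-1).\tag{5}$$
Write $D_t$ for the diagonal matrix with entry $t$ in position $0$ and $1$ elsewhere.

In both cases, for $\xi\in X_*(S^{ad})\otimes\mathbb R$, define
$$\mathscr V^\bullet_{\xi,r}=\bigoplus_X\mathbb Z\,X[r-\operatorname{wt}X(\xi)],$$
where the sum runs over the terms that are defined.

Put $\sigma'=\sigma$ in Case I, and let $\sigma'$ be the conjugate of $\sigma$ by $\operatorname{Ad}D_{\sqrt2}$ in Case II. Then $\mathscr V^\bullet_{\xi,r}\otimes\mathbb C$ is the $\mathbf e(r)$-eigenspace of the semisimple automorphism
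$$\theta=\sigma'^{-1}\circ\mathbf e(\operatorname{ad}\xi).\tag{6}$$
Each $X[s]$ contains, with coefficient $1$, a basis vector that occurs in none of the others. Hence $\mathscr V^\bullet_{\xi,r}$ consists of the elements of this eigenspace that lie in $\mathbf g^\bullet\otimes\mathbb Z[\zeta]$ and are fixed by $\tau\otimes(\text{complex conjugation})$. In particular $[\mathscr V^\bullet_{\xi,r},\mathscr V^\bullet_{\xi,r'}]\subset\mathscr V^\bullet_{\xi,r+r'}$.

The Lie algebra $\mathscr V^{sc}_{\xi,0}\otimes\mathbb Q$ is split reductive. Let $\Phi_\xi$ be its set of roots, and let $e_a$ be the basis vector of weight $a\in\Phi_\xi$. Formulas (4) and (5) give $[e_a,e_{-a}]=\pm a^\vee$.

Moreover, $\exp(ue_a)$ is a $\mathbb Z[\zeta][u]$-point of the Chevalley group. It is a product of commuting root elements, except when $a=\epsilon_i$, where
$$\exp(ue_a)=1+u(E_{i0}-2\eta E_{0,-i})-\eta u^2E_{i,-i}.\tag{7}$$
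So every operator $(\operatorname{ad}e_a)^j/j!$ preserves $\mathscr V^\bullet_{\xi,r}$.

Let $\mathscr H$ be the pinned $\mathbb Z$-group with root datum $(X^*(S),\Phi_\xi,X_*(S),\Phi_\xi^\vee)$. The weight grading and the vectors $e_a$, for simple $a$, make $\mathscr V^\bullet_{\xi,r}\otimes\mathbb Q$ a representation of $\mathscr H_{\mathbb Q}$. The lattice is stable under the torus and the root groups for $\pm a$ with $a$ simple. It is therefore stable under the standard Weyl representatives, under all root groups, and under the big cell.

A function in $\mathbb Q[\mathscr H]$ that is integral on the big cell lies in $\mathbb Z[\mathscr H]$, because the big cell is dense in every fibre. Thus $\mathscr V^\bullet_{\xi,r}$ is an $\mathscr H$-module over $\mathbb Z$.

### Comparison with the filtration

Let $x_0\in\mathcal A$ be the Chevalley–Steinberg point. Let $F/K$ be the field of definition of the non-fixed representatives; it has degree $e$. In Case I put $\xi=x-x_0$.

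In Case II let $\lambda\in F$ have trace $1$ and maximal valuation, with $\lambda=1/2$ if $p\ne2$. Put $\delta=-v(\lambda)/2\in\frac14\mathbb Z$. Then $\delta=0$ for odd $p$, and $\delta>0$ for $p=2$. Fix $\delta'\in\delta+\frac12\mathbb Z$, with $\delta'=0$ for odd $p$. Following [F, §3.3], put
$$\xi=x-x_0+\frac{\delta'}2\sum_{i>0}\epsilon_i^\vee .$$

**Proposition 1.** We have $\mathscr H=\mathscr H_x$. There are an isomorphism $\mathscr H_\kappa\cong\mathsf G_x$ and equivariant isomorphisms $\mathscr V^\bullet_{\xi,r}\otimes\kappa\cong\mathsf V^\bullet_{x,r}$. They are compatible with brackets and with the map from $sc$ to $ad$.

*Proof.* Choose a finite Galois splitting field $K'$ with uniformizer $\pi$. For $u\in K'^\times$, let $\operatorname{ac}(u)$ be the residue of the unit of the form $u\pi^{-j}$.

Let $y\in Y^{ad}\otimes\mathbb R$, and let $\alpha_X$ denote the absolute weight of a basis vector $X$. Say that $\sum u_XX\in\mathbf g^\bullet\otimes K'$ has depth $\ge r$ at $y$ if $v(u_X)+\alpha_X(y)\ge r$ for all $X$. Its *leading term* is $\sum\operatorname{ac}(u_X)X$, summed over the $X$ for which equality holds.

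Leading terms embed each graded piece in $\mathbf g^\bullet\otimes\kappa$ and respect brackets. An absolute root element $x_\alpha(u)$ with $v(u)+\alpha(y)\ge0$ acts on leading terms as $x_\alpha(\operatorname{ac}u)$ if equality holds, and trivially otherwise.

For a uniformizer $\varpi_F$ of $F$, the residue $\bar\zeta$ of $\sigma(\varpi_F)/\varpi_F$ is a primitive $e$-th root of unity if $p\ne e$, and is $1$ if $p=e$. In both cases $\zeta\mapsto\bar\zeta$ defines a homomorphism $\mathbb Z[\zeta]\to\kappa$, and
$$\operatorname{ac}(\sigma^i u)=\bar\zeta^{\,i e\,v(u)}\operatorname{ac}(u)\qquad(u\in F^\times).\tag{8}$$
We now use the standard description of the root groups and their reductions ([BT, §§4.1–4.3, 4.6]; see [F, §2]).

*Case I.* Take $y=\xi$. The Lie algebra over $K$ is the direct sum of the spaces $\{\sum_{i<e_X}\sigma^i(u)\sigma^iX\}$, with $u$ in $F$ or $K$ as appropriate. The Moy–Prasad depth of such an element is $v(u)+\operatorname{wt}X(\xi)$. By (8), its leading term is $\operatorname{ac}(u)X[v(u)]$. This identifies $\mathsf V^\bullet_{x,r}$ with $\mathscr V^\bullet_{\xi,r}\otimes\kappa$.

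The root group of $\mathsf G_x$ for $a$ is parametrized by $u\mapsto\prod_ix_{\sigma^i\alpha}(\sigma^i(\tilde uc))$. Here $\tilde u\in\mathcal O$ lifts $u$, and $c$ is fixed with $v(c)=-a(\xi)$ and $\operatorname{ac}(c)=1$. This element acts on leading terms as $\exp(ue_a)$.

*Case II.* Write $x_i=\epsilon_i(x-x_0)$ and $\bar u=\sigma u$. The conditions for Moy–Prasad depth $\ge r$ are as follows.

| Element | Condition |
|---|---|
| $uE_{ij}-\bar uE_{-j,-i}$ | $v(u)\ge r-x_i+x_j$ |
| $uE_{i0}-\bar uE_{0,-i}$ | $v(u)\ge r-x_i+\delta$ |
| $uE_{i,-i}$, with $u+\bar u=0$ | $v(u)\ge r-2x_i$ |

By maximality of $v(\lambda)$, the valuations of the nonzero trace-zero elements form the coset $-2\delta+\frac12+\mathbb Z$. Also $\epsilon_i(\xi)\equiv x_i-\delta\pmod{\frac12\mathbb Z}$ for all $i\ne0$. Hence the weights occurring at depth $r$ are exactly those of $\mathscr V^\bullet_{\xi,r}$.

Take $y=x-x_0+\delta E_{00}$. The table shows that the filtration at $y$ induces the Moy–Prasad filtration. The leading term in the second row is
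$$\operatorname{ac}(u)(E_{i0}-\varepsilon\eta E_{0,-i}).$$
Here $\varepsilon=1$ for odd $p$. For $p=2$ we have $\varepsilon=0$, since the entry $(0,-i)$ is deeper by $2\delta$.

Choose $t\in\kappa$ with $t^2\operatorname{ac}(\lambda)=1$. Then $\varepsilon t^2=2$ in $\kappa$ in both cases. After conjugation by $D_t$, the leading terms therefore span the reductions of the vectors (4) and (5). The signs agree because $\xi=x-x_0$ for odd $p$, and signs are irrelevant for $p=2$.

The root group for $\epsilon_i$ is parametrized by
$$u\longmapsto1+\tilde ucE_{i0}-\tilde u\bar cE_{0,-i}-\lambda\tilde u^2c\bar c\,E_{i,-i},$$
where $v(c)=\delta-x_i$ and we choose $\operatorname{ac}(c)=t$. This is a product of three absolute root elements of depth $\ge0$ at $y$. Taking leading terms and conjugating by $D_t$ gives exactly (7). The other root groups are treated as in Case I.

In both cases the roots of $\mathsf G_x$ are $\Phi_\xi$ [BT, 4.6.12]. The parametrizations above, for simple $a$, pin $\mathsf G_x$ and so identify it with $\mathscr H_\kappa$. The two resulting actions agree on a Borel subgroup of each standard Levi subgroup of semisimple rank one.

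Two representations $\rho_1,\rho_2$ of a connected group that agree on a Borel subgroup are equal, because $\rho_1(h)\rho_2(h)^{-1}$ factors through the flag variety. These Levi subgroups and the torus generate $\mathsf G_x$, so the two actions agree. ∎

## 3. Factorizations of the Cartan matrix

Fix $\xi$ and $r$. Write $\mathscr V^\bullet=\mathscr N\oplus Z^\bullet$, where $Z^\bullet$ is the zero weight space. The natural map $\iota:\mathscr V^{sc}\to\mathscr V^{ad}$ has the form $1\oplus C$. This defines the map $C$ of the introduction. It is independent of $\xi$ and is an isomorphism over $\mathbb Q$.

A *factorization* over a ring $R$ is a diagram $Z^{sc}_R\xrightarrow{A}Z\xrightarrow{B}Z^{ad}_R$ with $Z$ finite free and $BA=C$. Isomorphisms of factorizations are required to be the identity on both ends. Formula (2) defines the defect of any factorization over $\kappa$.

**Lemma 2.** A factorization over $R$ defines an action of $\mathscr H_R$ on $\mathscr V[Z]=\mathscr N_R\oplus Z$ for which $Z$ has weight zero and both $1\oplus A$ and $1\oplus B$ are equivariant. The construction commutes with base change. Over $\kappa$ this action is unique. In particular $\mathsf V_{x,r}\cong\mathscr V[\mathsf t_r]$.

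*Proof.* For $h\in\mathscr H_{\mathbb Q}$ put $c_h=\iota^{-1}(h-1):\mathscr V^{ad}_{\mathbb Q}\to\mathscr V^{sc}_{\mathbb Q}$. Then $c_{gh}=c_g+c_h+c_g\iota c_h$.

The matrix $c$ is integral on the torus and on each root group, since there $h-1$ maps $\mathscr N$ into $\iota\mathscr V^{sc}$ and $Z^{ad}$ into $\mathscr N$. So it is integral on the big cell, and hence on $\mathscr H$. The required action is
$$h\longmapsto1+(1\oplus A)\,c_h\,(1\oplus B).$$

For uniqueness, equivariance of $1\oplus A$ determines the action on $\mathscr N_\kappa$. If $h$ lies in a root group, then $h-1$ maps $Z$ into $\mathscr N_\kappa$, so it is determined on $Z$ by equivariance of $1\oplus B$. The last assertion follows from (3). ∎

Adding a summand $R$ to $Z$, with zero maps, adds $\mathbf 1$ to $\mathscr V[Z]$. Over $\kappa$ it raises each $\dim\Omega_j$ by one, so it lowers a positive defect by exactly one.

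Suppose that $C=C_0\oplus C_1$ over $\mathbb Z_{(p)}$, with $C_0$ invertible. Then every factorization over a $\mathbb Z_{(p)}$-algebra splits as
$$Z=A(Z_0^{sc})\oplus\ker(\operatorname{pr}_0B).\tag{9}$$
Over $\kappa$, the first summand lifts to characteristic zero and contributes nothing to the defect.

**Lemma 3.** If a factorization over $\kappa$ lifts to a valuation ring $R$ of characteristic zero with residue field $\kappa$, then its defect is zero. Conversely, if its defect is zero, then it lifts to the local ring of $\overline{\mathbb Z}$ at the chosen prime over $p$.

*Proof.* Write $n=n(r)$. Given a lift, $\{(u,y):Au=p^jy\}$ is a direct summand of $Z_R^{sc}\oplus Z$ of rank $n$. Its reduction lies in $\Omega_j$. This proves the first assertion.

Conversely, let $(\bar A,\bar Z,\bar B)$ have defect zero, put $z=\dim\bar Z$, and let $R$ be the stated local ring. By the Smith normal form and (9), we may assume that both ends are $\bigoplus_{l\ge1}M_l$ and that $C=p^l$ on $M_l$. Then $\bar B\bar A=0$. Put $U=\ker\bar A$ and $I=\operatorname{im}\bar B$.

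Over $R$, the module $\Gamma_j$ makes sense for half-integers $j>0$ as well. Its reduction is
$$\bar\Gamma_j=\{(u,w):u_l=0\text{ for }l<j,\ \ w_l=0\text{ for }l>j,\ \ u_j=w_j\},$$
where the last condition is absent if $j\notin\mathbb Z$.

The *level* of a nonzero $u\in U$ is the least $l$ with $u_l\ne0$. The level of a nonzero $w\in I$ is the greatest $l$ with $w_l\ne0$. In both cases call that component the *symbol*. The symbols of level $l$, together with zero, form subspaces $U_l,I_l\subset M_l\otimes\kappa$. We have
$$m_j:=\dim\bigl(\bar\Gamma_j\cap(U\oplus I)\bigr)=\sum_{l>j}\dim U_l+\dim(U_j\cap I_j)+\sum_{l<j}\dim I_l.$$
Defect zero means that $m_j\ge\nu:=n-z+\dim I$ for all integers $j\ge1$.

Choose bases of $U$ and $I$ whose symbols give bases of $U_l$ and $I_l$ containing a common basis of $U_l\cap I_l$. Join basis vectors $u$ and $w$ by an edge if $u$ has greater level than $w$, or if they have the same level and symbol.

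Every vertex cover of this bipartite graph has at least $\nu$ elements. If the cover contains all the $u$, its size is at least $\dim U\ge m_1$. Otherwise let $j$ be the greatest level of an omitted $u$. The cover contains every $u$ of level $>j$, every $w$ of level $<j$, and one end of each edge within level $j$. So its size is at least $m_j$.

By König's theorem there is a matching with at least $\nu$ edges. A matched pair $(u,w)$, with $u$ of level $j$, lies in $\bar\Gamma_j$ or $\bar\Gamma_{j-1/2}$. Lift it to $\Gamma_j$ or $\Gamma_{j-1/2}$ accordingly, and lift the unmatched basis vectors arbitrarily.

The lifts span direct summands $\tilde U\subset Z_R^{sc}$ and $\tilde I\subset Z_R^{ad}$. The map $\tilde U\to Z_R^{ad}/\tilde I$ induced by $C$ kills the matched vectors, so its rank is at most
$$c:=\dim U-\nu=\dim(\ker\bar B/\operatorname{im}\bar A).$$

Choose decompositions $Z_R^{sc}=U'\oplus\tilde U$ and $Z_R^{ad}=\tilde I\oplus I'$, and write $C=(C_{ij})$ in blocks. The block $C_{22}$ is divisible by $p$ and has rank at most $c$. So it factors as $B'A'$ through $R^c$, with $A'$ and $B'$ divisible by $\sqrt p$. On $Z=U'\oplus\tilde I\oplus R^c$ put
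$$A=\begin{pmatrix}1&0\\C_{11}&C_{12}\\0&A'\end{pmatrix},\qquad B=\begin{pmatrix}0&1&0\\C_{21}&0&B'\end{pmatrix}.$$
Then $BA=C$. In the reduction the middle term has dimension $z$, the first map has kernel $U$, and the second has image $I$. These data determine a factorization of the zero map up to isomorphism. ∎

Let $o\in\mathcal A$ be the point with $\xi=0$. It is rational.

**Lemma 4.** Let $\bar Z$ be a factorization over $\kappa$, and take $x=o$. If the representation $\mathscr V[\bar Z]$ lifts to a valuation ring $R$ of characteristic zero with residue field $\kappa$, then the factorization lifts to $R$.

*Proof.* For each simple factor, $\mathscr V^{sc}_{0,r}\otimes\mathbb Q$ is zero or absolutely irreducible. With $r$ normalized as in §2, the nonzero possibilities are:

- the adjoint representation, if $r\in\mathbb Z$;
- the representation with highest weight the highest short root, in Case I with $r\notin\mathbb Z$;
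- the traceless symmetric square for $B_n$, in Case II with $r\notin\mathbb Z$.

Let $\mathscr M\subset\mathscr V^{sc}$ be the submodule generated by the highest weight basis vector. We need three facts.

(i) *$\mathscr M$ contains $\mathscr N$.* Nonzero weights of equal length are Weyl conjugate. In the adjoint case, one passes from a long root to an adjacent short root with Chevalley constant $\pm1$. In the third case,
$$[E_{ji}-E_{-i,-j},E_{i,-i}]=E_{j,-i}+E_{i,-j},\qquad[E_{-i,0}-2E_{0i},E_{i,-i}]=-(E_{i0}+2E_{0,-i}).$$

(ii) *$\mathscr M=\mathscr V^{sc}$, except in Case II with $r\in\mathbb Z$. In that case the index divides $2$ and $\det C$ is odd.* For simple $a$, applying $\operatorname{ad}e_a$ to the basis vector of weight $-a$ gives $\pm$ the corresponding basis vector of $Z^{sc}$. The one exception is $a=\epsilon_1$, where it gives twice that vector. If $r\notin\mathbb Z$, the missing vector is $\pm\frac12(\operatorname{ad}e_{\epsilon_1})^2E_{-1,1}$. If $r\in\mathbb Z$, then $\operatorname{coker}C$ embeds in $Y^{ad}/Y^{sc}=\mathbb Z/(2n+1)$.

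(iii) *The map $h\mapsto([e_a,h])_{a\text{ simple}}$ is an isomorphism $Z^{ad}\to\bigoplus_{a\text{ simple}}\mathscr N_a$.* This is immediate in the basis of fundamental coweights.

Now let $\mathscr W$ be a lift. Automorphisms of $\mathscr H_\kappa$ lift to $R$, so we may assume that its reduction is $\mathscr V[\bar Z]$ as an $\mathscr H_\kappa$-module. By comparing characters, the generic fibre of $\mathscr W$ is the sum of the generic fibre of $\mathscr V_R^{sc}$ and a trivial representation.

Scale this identification on each irreducible factor so that its highest weight basis vector lies in $\mathscr W$ and reduces to the same basis vector of $\mathscr V[\bar Z]$. By (i), we get an inclusion $\mathscr N_R\subset\mathscr W$ that reduces to the identity of $\mathscr N_\kappa$. By Nakayama's lemma, $\mathscr W=\mathscr N_R\oplus\mathscr W_0$.

By (iii), projection along the trivial summand defines a map $B:\mathscr W_0\to Z^{ad}_R$ lifting $\bar B$. By (ii), inclusion defines a map $A:Z^{sc}_R\to\mathscr W_0$ lifting $\bar A$, unless $p=2$ and exceptional factors occur. Clearly $BA=C$.

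If $p=2$ and exceptional factors occur, they form an invertible block $C_0$. Define $A$ on the other factors, and replace $\mathscr W_0$ by the kernel of the surjection $\operatorname{pr}_0B$. This lifts the second summand in (9), and the first always lifts. ∎

Lemmas 2–4 show that $d(r)$ is the least $d$ for which $\mathsf V_{o,r}\oplus\mathbf 1^d$ lifts to characteristic zero. This proves Theorem A(2). It also shows that $d(r)$ is independent of the choices made in §2.

## 4. Proof of Theorem A

**Lemma 5.** Suppose that $\operatorname{char}K=0$, that $\mu_M\subset K$, and that $G$ splits over $K'=K(\pi)$, where $\pi^M$ is a uniformizer of $K$. Let $\gamma$ generate $\operatorname{Gal}(K'/K)$. Then $d(r)=0$, and $z(r)$ is the multiplicity of $\mathbf e(r)$ as an eigenvalue of $\gamma$ on $Y\otimes\mathbb C$. Here $p$ may divide $M$.

*Proof.* The elements of $K'$ of valuation $\ge r$ form the direct sum of the $\gamma$-stable modules $\mathcal O\pi^j$ with $r\le j/M<r+1$. So $\mathsf t_r=0$ unless $r=j/M$ for some integer $j$, and then
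$$\mathsf t_r=(Y\otimes\mathcal O\pi^j)^\gamma\otimes_{\mathcal O}\kappa.$$
Since the characteristic polynomial of $\gamma$ is rational, this gives the formula for $z(r)$.

Apply the functor $(-\otimes\mathcal O\pi^j)^\gamma$ to $Y^{sc}\to Y\to Y^{ad}$. The two ends have as bases the orbit sums $\sum_gg(\pi^j)\,gX$, for those representatives $X$ whose stabilizer fixes $\pi^j$. On each simple factor these are $\pi^j$ times the vectors (4), so the composite has matrix $C$. We have lifted (1) to $\mathcal O$, and Lemma 3 gives $d(r)=0$. ∎

Consider a based root datum with cocharacter lattice $Y'$ and an automorphism $\gamma$ with $\gamma^M=1$. For every prime $\ell$ it defines a quasi-split group $G_\ell$ over $\mathbb Q_\ell^{ur}(\mu_M)$, split by an extension as in Lemma 5. This is the construction of [F, §3.2]. These groups have defect zero, and their toral dimensions $z'(r)$ do not depend on $\ell$.

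Call $(Y',\gamma)$ a *companion* of $G$ if the $G_\ell$ have the same type and relative root datum as $G$. In that case let $x_\ell$ be the point with the same coordinate $\xi$ as $x$.

**Proposition 6.** Given a companion with $z'(r)\le z(r)+d(r)$ for all $r$, the representations in Theorem A(1) exist, with $d'=z+d-z'$.

*Proof.* By Proposition 1, the same $\mathscr H$, $\mathscr V^{sc}$ and $\mathscr V^{ad}$ serve for $G$ and all the $G_\ell$. Add $d(r)$ trivial summands to the factorization (1) for $G$, and $d'(r)$ to that of each $G_\ell$ with $\ell\neq p$. At every prime we now have a factorization of defect zero and of the same dimension $w=z(r)+d(r)$. By Lemma 2, it suffices to realize all of them by one factorization over $\overline{\mathbb Z}$.

At a prime not dividing $\det C$, all factorizations of dimension $w$ are isomorphic, by (9). At each of the finitely many other primes, choose a local lift by Lemma 3.

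Over $\overline{\mathbb Q}$, a lift decomposes as $\operatorname{im}A\oplus\ker B$. So it can be viewed as a lattice in $Z^{sc}_{\overline{\mathbb Q}}\oplus\overline{\mathbb Q}^{\,w-n(r)}$ that contains $Z^{sc}$ and whose first projection lies in the span of $Z^{ad}$ over the local ring.

These finitely many local lattices are defined over one number field. Over its ring of integers, take the lattice that has these localizations and agrees with the standard lattice $Z^{sc}\oplus\mathbb Z^{w-n(r)}$ at all other primes. It satisfies both containments. Its extension to $\overline{\mathbb Z}$ is free, since $\overline{\mathbb Z}$ is a Bézout domain. This is the required factorization. ∎

We will use the standard fact that every factorization $Y^{sc}\to Y'\to Y^{ad}$ of the natural inclusion through a lattice defines a root datum with the given root system.

**Part 1.** Choose an automorphism $\gamma$ of the Dynkin diagram with the same orbits as Galois. On a factor $\operatorname{Res}_{L/K}G_1$, let it permute the components cyclically, with $\gamma^{[L:K]}=\sigma$. Then $(Y^{sc})^\gamma=X_*(S^{sc})$ and $(Y^{ad})^\gamma=X_*(S^{ad})$. Put
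$$Y'=\bigl(Y^{sc}\oplus X_*(S)\bigr)\big/\{(u,-u):u\in X_*(S^{sc})\},$$
with $\gamma$ acting trivially on $X_*(S)$. There are natural equivariant maps $Y^{sc}\to Y'\to Y^{ad}$. The exact sequence
$$0\to X_*(S)\to Y'\to Y^{sc}/(Y^{sc})^\gamma\to0$$
shows that $Y'$ is a lattice and that $Y'^\gamma=X_*(S)$. So $(Y',\gamma)$ is a companion.

If $r\in\mathbb Z$, then $z'(r)=\dim S\le z(r)$, because the graded Lie algebra of $S$ embeds in that of $T$. If $r\notin\mathbb Z$, then $z'(r)=n(r)$. This is at most $z(r)+d(r)$, because in characteristic zero $C$ factors through a module of that rank. So Proposition 6 applies.

For the bound on $d(r)$, note that $(p^ju,Cu)\in\Gamma_j$ for all $u$. Hence $0\oplus\operatorname{im}\bar A\subset\Omega_j$, and so $d(r)\le\dim\ker\bar A$. Leading terms embed $\ker\bar A$ in $\ker(Y^{sc}\otimes\kappa\to Y\otimes\kappa)$. That kernel has dimension $\dim_{\mathbb F_p}\pi_1(G^{der})[p]$.

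**Part 3.** Clearly (b) implies (a).

Assume (c). Then $z(r)\ge n(r)$ for all $r$. For each $m>1$, add to $Y'$ a total of $z(1/m)-n(1/m)$ copies of $\mathbb Z[\mathbf e(1/m)]$. Let $\gamma$ act on them by multiplication by $\mathbf e(1/m)$, and map them to zero in $Y^{ad}$. Only finitely many $m$ contribute. The new companion has $z'=z$, so Proposition 6 gives (b).

Assume (a), and apply it at $x=o$. Part 2 gives $d(r)=0$. Summing dimensions over $0\le r<1$ gives $\dim G_\ell=\dim G$.

Take $\ell\nmid Np$ with $\ell>\dim G+1$. The cocharacter lattice of $G_\ell$ has no automorphism of order $\ell$, so $G_\ell$ is tame and Lemma 5 applies to it. Comparing zero weight spaces shows that $z(r)$ is the multiplicity of $\mathbf e(r)$ as an eigenvalue of an integer matrix of finite order. It also shows that $z(0)=\operatorname{rank}\mathsf G_{x_\ell}=\dim S$. This proves (c).

**Part 4.** Fintzen's groups $G_\ell$ are defined for all $\ell$, and they come from a companion with $Y'=Y$ [F, §3.2]. Her theorem gives $z'=z$ and, by part 2, $d=0$. So Proposition 6 applies without trivial summands.

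Her point $x_\ell$ is ours if we take $\delta'=\delta$ for $G$ and $\delta'=0$ for $G_\ell$. The latter choice is allowed: the quadratic extensions occurring for $G_\ell$ have a uniformizer of trace zero, which forces $\delta\in\frac12\mathbb Z$. She also defines a pair for $\ell=p$, and her theorem already identifies its representation with our fibre at $p$.

**Part 5.** Take $Y'=Y^{sc}$ or $Y'=Y^{ad}$, and apply Proposition 1. This completes the proof of Theorem A. ∎

**Example 1: groups that are not good but satisfy (F).** By Lemma 5, every group split by $\mathbb Q_2^{ur}(\sqrt2)/\mathbb Q_2^{ur}$ satisfies (c). Take the quasi-split groups $U_{2n+1}$ or $SO_{2n}$ for this extension. Their lattices $Y$ have the sign representation as a direct summand, so $T$ is not induced over any tame extension. Hence these groups are not good [F, Lemma 3.1.3(b)].

**Example 2: positive defect with an induced torus.** Let $L/K$ be Galois with group $P=(\mathbb Z/p)^2$. Write $N_Q$ for the sum of the elements of a subgroup $Q$. In $\mathbb Z[P]$ we have
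$$p=\sum_{|Q|=p}N_Q-N_P.$$
So multiplication by $p$ on $\mathbb Z[P]$ factors through $\Pi=\mathbb Z\oplus\bigoplus_{|Q|=p}\mathbb Z[P/Q]$.

The Cartan matrix of $A_{p-1}$ has elementary divisors $1,\dots,1,p$. Hence there is a group $G$ with $G^{sc}=\operatorname{Res}_{L/K}SL_p$ and $Y=\mathbb Z[P]^{p-2}\oplus\Pi$. Its torus is induced. At $r=1/p^2$ we have $z(r)=p-2$ and $n(r)=p-1$, so $\mathsf V_{o,r}$ does not lift to characteristic zero.

Both $\bar A$ and $\bar B$ vanish on the block $C_1=(p)$. Since $p\notin p^2W(\kappa)$, Lemma 4 shows that no $\mathsf V_{o,r}\oplus\mathbf 1^d$ lifts to the Witt ring $W(\kappa)$. Thus $\overline{\mathbb Z}$ cannot be replaced by $\mathbb Z$ in Theorem A(1).

## 5. Counting stable vectors over finite fields

Let $H$ be a connected reductive group over $\mathbb F_q$ and $V$ a representation. Let $s(H,V)$ be the number of vectors in $V(\mathbb F_q)$ that are stable over $\overline{\mathbb F}_q$. The *datum* of $(H,V)$ consists of the based root datum, its finite order automorphism $\phi$ induced by Frobenius, and the formal character of $V$.

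**Proposition 7.** For each datum there is a function $\mathcal S\in\mathbb Q(t)$, regular at all real $t>1$, such that $s(H,V)=\mathcal S(q)$ for every pair with that datum over every finite field $\mathbb F_q$.

*Proof.* Let $\mathcal B(H)$ be the cone over the spherical building of [CLT]. It is the union of the spaces $X_*(S')\otimes\mathbb R$, for the maximal $\mathbb F_q$-split tori $S'$. Each $\lambda$ is identified with its conjugates under the rational points of its parabolic subgroup $P_\lambda$. Any two points lie in a common apartment.

The sum $V_{\lambda\ge0}$ of the nonnegative weight spaces depends only on the point $\lambda\in\mathcal B(H)$. The hyperplanes of the roots and of the weights of $V$ cut $\mathcal B(H)$ into finitely many relatively open rational cones $\omega$. For $v\in V(\mathbb F_q)$ put
$$\mathcal C(v)=\{\lambda:v\in V_{\lambda\ge0}\},\qquad\chi(v)=\sum_{\omega\subset \mathcal C(v)}(-1)^{\dim\omega}.$$
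The set $\mathcal C(v)$ is a closed convex cone. The number $\chi(v)$ is one minus the Euler characteristic of its unit sphere.

Call an $\mathbb F_q$-torus $A\subset H$ *adapted to $v$* if $v\in V^A$ and $v$ is stable for $Z_H(A)/A$. Write $\varepsilon_A=(-1)^{\text{split rank of }A}$, and likewise for other reductive groups. We claim that
$$\chi(v)=\sum_{A\text{ adapted to }v}\varepsilon_A.\tag{10}$$

*First suppose that the orbit $Hv$ is not closed.* By Kempf [Ke, §§3–4], the stabilizer of $v$ lies in a parabolic subgroup each of whose maximal tori contains a cocharacter $\lambda$ for which $\lim_{t\to0}\lambda(t)v$ exists and is not in $Hv$. One such $\lambda$ is defined over $\mathbb F_q$. Every torus fixing $v$ commutes with one of these cocharacters, so no torus is adapted to $v$.

Take a rational such $\lambda$. If $\mathcal C(v)$ contained a point opposite to $\lambda$, then some conjugate $u\lambda u^{-1}$ with $u\in R_u(P_\lambda)$ would fix $v$. The limit would then be $u^{-1}v\in Hv$, a contradiction. So geodesics towards $\lambda$ contract the unit sphere of $\mathcal C(v)$, and $\chi(v)=0$.

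*Now suppose that $Hv$ is closed.* The reduced identity component $M$ of the stabilizer is reductive, by the Matsushima–Richardson criterion.

If $A$ is adapted to $v$, then $Z_M(A)/A$ is finite, so $A$ is a maximal torus of $M$. Conversely, let $A$ be a maximal $\mathbb F_q$-torus of $M$. It is a maximal torus of the stabilizer of every point of the closed set $Hv\cap V^A$. So all $Z_H(A)/A$-orbits in this set have finite stabilizers and the same dimension, and hence are closed. Thus $A$ is adapted to $v$.

Next we show that $\mathcal C(v)=\mathcal B(M)$. The inclusion $\supset$ is clear, and it suffices to check the other inclusion on $\mathbb F_q$-cocharacters $\lambda$. By [BMRT, Theorem 3.3], a limit $\lim\lambda(t)v$ that lies in $Hv$ lies in $R_u(P_\lambda)v$. So a geometric $P_\lambda$-conjugate $\mu$ of $\lambda$ is a cocharacter of $M$, and $P_\lambda\cap M$ is an $\mathbb F_q$-parabolic subgroup of $M$.

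Conjugating within this subgroup, we may assume that $\mu$ lies in one of its maximal $\mathbb F_q$-tori. A torus of $P_\lambda$ contains at most one $P_\lambda$-conjugate of $\lambda$. So $\mu$ is rational, and $\lambda\in\mathcal B(M)$.

Let $\nu$ be the number of positive roots of $M$. The alternating sum formula for the degree of the Steinberg representation gives $\chi(v)=\varepsilon_Mq^{\nu}$.

The sum of $\varepsilon_A$ over the maximal $\mathbb F_q$-tori of $M$ is also $\varepsilon_Mq^{\nu}$. To see this, evaluate the identity $1=|W_M|^{-1}\sum_wR^1_{T_w}$ of [DL, §7] at the identity element, using
$$R^1_{T_w}(1)=\varepsilon_M\varepsilon_{T_w}\,q^{-\nu}\,|M(\mathbb F_q)|/|T_w(\mathbb F_q)|.$$
This proves (10).

Summing (10) over $v$ gives
$$\sum_\omega(-1)^{\dim\omega}q^{\dim V_{\omega\ge0}}=s(H,V)+\sum_{A\ne1}\varepsilon_A\,s\bigl(Z_H(A)/A,\ V^A\bigr).\tag{11}$$
Each cone is conjugate to a unique cone $\omega$ in the closed dominant chamber, and $\omega$ has $|(H/P_\omega)(\mathbb F_q)|$ conjugates. So the left side of (11) is a polynomial in $q$ determined by the datum.

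For the right side, Steinberg's theorem says that $A$ lies in exactly $q^{|\Phi(Z_H(A))|}$ maximal $\mathbb F_q$-tori of $H$. The sum over $A\ne1$ therefore equals
$$\frac1{|W_H|}\sum_{w\in W_H}\frac{|H(\mathbb F_q)|}{|T_w(\mathbb F_q)|}\sum_{1\ne A\subset T_w}\varepsilon_A\,q^{-|\Phi(Z_H(A))|}\,s\bigl(Z_H(A)/A,\ V^A\bigr).$$

A torus $A\subset T_w$ contributes only if it is the largest subtorus of $T_w$ acting trivially on $V^A$. These tori correspond to the $w\phi$-stable intersections of weight hyperplanes. The sign $\varepsilon_A$ and the datum of $(Z_H(A)/A,V^A)$ are determined by the original datum, $w$, and the intersection. The proposition follows by induction on the rank of $H$. ∎

## 6. Proof of Theorem B

### Reduction to the complex fibre

Let $\mathcal S$ be the function attached to $(\mathsf G_x,\mathsf V^{sc}_{x,r})$. Dualizing gives an isomorphic datum, via $-w_0$. Adding $\mathbf 1$ multiplies the count by $q$. The characters of $\mathsf V_{x,r}$ and $\mathsf V^{sc}_{x,r}$ differ only in weight zero. So Proposition 7 gives
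$$s(\mathsf G_x,\check{\mathsf V}_{x,r})=q^{z(r)-n(r)}\mathcal S(q).\tag{12}$$
Apply this over $\mathbb F_{q^j}$ for large $j$ congruent to $1$ modulo the order of $\phi$. Since the stable locus is open, stable vectors exist over $\kappa$ if and only if $\mathcal S\ne0$.

Let $(H,V)=(\mathscr H_x,\mathscr V^{sc}_{\xi,r})_{\mathbb C}$. The pinned automorphism $\phi$ of $H$ preserves the character of $V$. It therefore extends to a finite order automorphism of the pair, for example by permuting highest weight vectors.

Spread this out over a finitely generated subring of $\mathbb C$. Reducing and twisting by $\phi$ gives pairs $(H',V')$ with our datum, over finite fields $\mathbb F_{q'}$ of arbitrarily large characteristic. By the Hilbert–Mumford criterion, stability is a constructible condition in families. Hence $\mathcal S\ne0$ if and only if $V$ has stable vectors. This proves the first assertion. Assume from now on that $V$ has stable vectors.

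The weights $a$ of $V$ then satisfy a linear relation with positive rational coefficients. Each has $a(\xi)-r\in\mathbb Q$, so $r$ is rational.

On a simple factor, let $\mathfrak m_j$ be the $\mathbf e(jr)$-eigenspace of the automorphism (6), with $j$ taken modulo the order of $\mathbf e(r)$. Then $\mathfrak m=\bigoplus_j\mathfrak m_j$ is the fixed algebra of a power of $\theta$. So it is a cyclically graded reductive Lie algebra. Its pieces $\mathfrak m_0$ and $\mathfrak m_1$ are the corresponding factors of $\operatorname{Lie}H$ and $V$.

By Vinberg [V], the closed orbits are those that meet a Cartan subspace $\mathfrak c$. The group $W=N_H(\mathfrak c)/Z_H(\mathfrak c)$ is a finite reflection group, and $V/\!/H=\mathfrak c/W$.

**Claim.** *A vector $v\in\mathfrak c$ is stable if and only if $W_v=1$, that is, $v\in\mathfrak c^{reg}$.*

We may work on one factor. The centralizer $\mathfrak l$ of $v$ in $\mathfrak m$ is a graded Levi subalgebra containing $\mathfrak c$, and $v$ is stable exactly when $\mathfrak l_0=0$.

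If $\mathfrak l_0=0$, then $\mathfrak l$ is abelian, since a finite order automorphism of a nonzero semisimple Lie algebra has nonzero fixed vectors. The group centralizer of $v$ is then a torus, which fixes $\mathfrak c$ pointwise. So $W_v=1$.

Conversely, suppose that $W_v=1$, and let $L_0\subset H$ be the connected group with Lie algebra $\mathfrak l_0$. The little Weyl group of $\mathfrak l$ is trivial, so $\mathbb C[\mathfrak l_1]^{L_0}$ is generated by linear forms. Every closed $L_0$-orbit in $\mathfrak l_1$ is then a point. Thus $L_0$ fixes $\mathfrak c$, which contains a stable vector, and so $\mathfrak l_0=0$. This proves the claim.

### Part 1

Vinberg representations are polar: for stable $v\in\mathfrak c$, we have
$$\mathfrak c=\{v'\in V:\operatorname{Lie}(H)v'\subset\operatorname{Lie}(H)v\}$$
by [DK]. So $\phi$ permutes the Cartan subspaces, which are all $H$-conjugate. After composing with an element of $H$, it induces a finite order element of $N_{GL(\mathfrak c)}(W)$. This is the $\phi$ of the theorem.

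By the claim, the stable locus maps onto $\mathfrak c^{reg}/W$, and the fibres are single orbits. This remains true for the reductions $(H',V')$ after shrinking the base. By Lang's theorem, a Frobenius-stable orbit with finite stabilizers has exactly $|H'(\mathbb F_{q'})|$ rational points. Hence $\mathcal S(q')/|H'(\mathbb F_{q'})|$ is the number of rational points on the $\phi$-twist of $\mathfrak c^{reg}/W$.

For a split hyperplane complement of dimension $\rho$, Frobenius acts on $H_c^{2\rho-i}$ by $q'^{\,\rho-i}$; see [Le]. By the trace formula, the number of points is $P(q')$, where
$$P(t)=\sum_i(-1)^i\operatorname{tr}\bigl(\phi\mid H^i(\mathfrak c^{reg},\mathbb Q)^W\bigr)\,t^{\dim\mathfrak c-i}.$$
This holds for infinitely many $q'$. So $\mathcal S$ is the product of $P$ and the order polynomial of $\mathsf G_x$. Part 1 now follows from (12).

### Part 2

The polynomial $P$ is a power of $t$ times a product over the $\phi$-orbits of irreducible factors $W_1$ of $W$. An orbit of length $j$ contributes the polynomial of $(W_1,\phi^j)$ evaluated at $t^j$. So we may assume that $W$ is irreducible of rank $\rho$.

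Let $b_i$ be the dimension of the $W$-invariants in $H^i(\mathfrak c^{reg}/\mathbb C^\times,\mathbb Q)$, and let $\tau_i$ be the trace of $\phi$ on them. Then
$$P(q)=(q-1)\sum_{i=0}^{\rho-1}(-1)^i\tau_i\,q^{\rho-1-i},\qquad\tau_0=1,\quad|\tau_i|\le b_i.\tag{13}$$

The $b_i$ are known by work of Brieskorn, Lehrer, Callegaro and Marin; see [DPR]. All $b_i$ are at most $1$, except that $b_{\rho-1}=2$ in the following two cases:

- $\rho=2$ and $W$ has three orbits of reflecting lines;
- $W=G(a,c,\rho)$ with $c<a$, with $c$ and $\rho$ even, and with $\rho\ge4$.

For $G(a,1,\rho)$ with $a\ge2$, we have $b_0=\dots=b_{\rho-1}=1$.

Outside these two cases, the sum in (13) is at least
$$q^{\rho-1}-(q^{\rho-2}+\dots+1)\ge1.$$
In the two cases, this lower bound drops by $1$.

Consider the second case. The coordinate hyperplanes form the only orbit of reflecting hyperplanes of size $\rho$, so $\phi$ is monomial. It also permutes the hyperplanes $z_i=\mu z_j$ with $\mu^a=1$, so it lies in $\mathbb C^\times G(a,1,\rho)$. The group $G(a,1,\rho)$ has the same reflecting hyperplanes as $W$, and both have $b_2=1$. Hence $\tau_2=1$. This improves the lower bound by $2q^{\rho-3}$, so $P(q)>0$.

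In the first case, let $h\le3$ be the number of $\phi$-stable orbits of reflecting lines. Then $\tau_1=h-1$ and
$$P(q)=(q-1)(q+1-h).$$
This vanishes exactly when $q=2$ and $h=3$. Part 2 follows.

### Part 3

Here $\theta$ has order $m$, so $\mathfrak m$ is the whole simple Lie algebra, with a stable grading. The little Weyl groups of these gradings are listed in [RLYG, §7]. They are irreducible. Those of rank two are among
$$W(A_2),\quad W(G_2),\quad G(a,1,2),\quad G_4,\ G_5,\ G_8,\ G_9,\ G_{10},\ G_{16},$$
together with $G(n,2,2)$, which occurs for the inner grading of $D_n$ with $m=n$ even.

Only $G(n,2,2)$ has three orbits of reflecting lines. If $G$ is split, then $\phi=1$, and in that case $P(q)=(q-1)(q-2)$. This completes the proof of Theorem B. ∎

**Example 3.** For split $D_4$ and $m=4$, the group $\mathsf G_x$ is isogenous to $SL_2\times\mathbb G_m^3$, and $\check{\mathsf V}_{x,1/4}$ is a sum of four planes. A quadruple of vectors is stable exactly when it defines four distinct points of $\mathbb P^1$. The number of such quadruples is
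$$(q-1)^4(q+1)q(q-1)(q-2)=|\mathsf G_x(\mathbb F_q)|\,(q-1)(q-2),$$
in agreement with Theorem B. It vanishes for $q=2$ because $\mathbb P^1(\mathbb F_2)$ has only three points.
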